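\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bits}{\{-1,+1\}}
\newcommand{\trits}{\{-1,0,+1\}}

\title{A Simpler Dictatorship Test with Perfect Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dictatorship test reads a few values of a Boolean function $f$ in order to tell the functions $f(x)=x_t$ from the functions whose low degree influences are all small. Bhangale, Khot and Thiruvenkatachari showed that, for $k=2^m-1$ and $m>2$, there is a non-adaptive $k$-query test with perfect completeness and soundness $\frac{2k+1}{2^k}$. We give a short, self-contained proof of their theorem. Our test uses a single product distribution, and its analysis consists of one hybrid argument and a fourth moment bound. The same proof gives the smaller soundness $\frac{2k-1}{2^k}+\epsilon$ for every $m\geq 2$ and $\epsilon>0$.
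\end{abstract}

\section{Introduction}

Property testing asks what can be learned about a Boolean function $f:\bits^n\to\bits$ from a few of its values. The property studied here is that of being a \emph{dictator}, meaning that $f(x)=x_t$ for some $t\in[n]$. Our tests are \emph{non-adaptive}: they choose all $k$ queries before seeing any answer. A test is judged by two quantities.
\begin{itemize}
\item \textbf{Completeness:} the least probability with which it accepts a dictator. The completeness is \emph{perfect} if this is $1$.
\item \textbf{Soundness:} the largest probability with which it accepts a function that is far from being a dictator.
\end{itemize}
Such tests are a basic component of probabilistically checkable proofs (PCPs) and of hardness results for constraint satisfaction problems \cite{BGS98,Has01}. Perfect completeness is what one needs for hardness on satisfiable instances.

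\paragraph{Distance from a dictator function:}
We use the notion that is customary for PCPs. The degree $d$ influence of variable $t$ is
\[
\Inf_t^{\leq d}[f]=\sum_{T\ni t,\ |T|\leq d}\hat f(T)^2 ,
\]
and $f$ is \emph{$(d,\tau)$-quasirandom} if $\Inf_t^{\leq d}[f]\leq\tau$ for all $t$. ``Far from a dictator'' means $(d,\tau)$-quasirandom for constants $d$ and $\tau>0$ that do not depend on $n$.

\medskip
Bhangale, Khot and Thiruvenkatachari \cite{BKT17} obtained perfect completeness and soundness $\frac{2k+1}{2^k}$, up to an arbitrarily small additive error, for all $k=2^m-1$ with $m>2$. We give an elementary proof of the following slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $k=2^m-1$ with $m\geq2$, and let $0<\epsilon\leq1$. There are $d\in\mathbb N$ and $\tau>0$ such that, for every $n$, some non-adaptive $k$-query test accepts every dictator with probability $1$, and accepts every $(d,\tau)$-quasirandom $f:\bits^n\to\bits$ with probability at most $\frac{2k-1}{2^k}+\epsilon$.
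\end{theorem}

Taking $\epsilon=2^{-k}$ gives the theorem of \cite{BKT17}, with no additive error. In our proof $d$ and $\log(1/\tau)$ are polynomial in $k/\epsilon$, whereas in \cite{BKT17} they are towers of exponentials.

\begin{remark}
The analysis applies equally to the predicate used in \cite{BKT17} (Section~\ref{sec:predicate}). It also covers the version of the problem in which each query goes to a different function (Remark~\ref{rem:many}).
\end{remark}

\subsection{Previous Work}

Dictatorship testing goes back to Bellare, Goldreich and Sudan \cite{BGS98} and to Parnas, Ron and Samorodnitsky \cite{PRS02}. We suppress arbitrarily small additive errors in this discussion.

For three queries, O'Donnell and Wu \cite{OW09} achieved perfect completeness and soundness $5/8$, which matches an algorithm of Zwick \cite{Zwi98}. H{\aa}stad \cite{Has14} proved the corresponding NP-hardness result. The case $m=2$ of Theorem~\ref{thm:main} recovers the bound $5/8$.

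For larger $k$ and almost perfect completeness, Samorodnitsky and Trevisan \cite{ST09} reached soundness $(k+1)/2^k$ when $k=2^m-1$. Austrin and Mossel \cite{AM09} showed that the underlying reason is pairwise independence, and Chan \cite{Cha16} gave a PCP with these parameters. With perfect completeness, Huang \cite{Hua13} gave a PCP with soundness $2^{\tilde O(k^{1/3})}/2^k$, and Tamaki and Yoshida \cite{TY15} gave a dictatorship test with soundness $(2k+3)/2^k$. The improvement in \cite{BKT17} was later used by Braverman, Khot, Lifshitz and Minzer \cite{BKLM21} to prove hardness of satisfiable instances under the Rich $2$-to-$1$ Games Conjecture. We are not aware of another proof of the theorem of \cite{BKT17}.

The closest work to ours is \cite{BKT17} itself. From it and from \cite{TY15} we take the plan of adding a few points to the Hadamard code, and from \cite{BKT17} the idea of settling for almost pairwise independence. Mixing a pairwise independent distribution with a small amount of a second distribution is also the approach of \cite{OW09}. Our hybrid argument is Lindeberg's replacement method, which underlies the invariance principle \cite{MOO10,Mos10}. Direct replacement of one discrete distribution by another has been used by O'Donnell and Wright \cite{OWr12}, Wenner \cite{Wen13} and Chan \cite{Cha16}. What we contribute is the pair of distributions being compared, and the smaller predicate.

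\subsection{Proof Overview}

Write the $k$ queries as the rows of a $k\times n$ matrix. If every column satisfies the predicate $\PP\subseteq\bits^k$ that the test checks, then dictators always pass. Soundness $|\PP|/2^k$ follows once we know that every non-empty product of answers has expectation near zero.

The proof in \cite{BKT17} establishes this in three stages. It first adds noise to $f$ and truncates it, using Mossel's bounds for correlated spaces \cite{Mos10}. It then applies the invariance principle. Finally it perturbs the resulting Gaussians to make them independent. The error of the last stage grows with the degree of truncation. For that reason the test has to choose at random among many distributions, each exponentially closer to pairwise independent than the one before.

We avoid all of these stages by allowing the matrix to have entries equal to $0$, and evaluating $f$ as a multilinear polynomial. There are two observations.

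First, if two points of $\PP$ differ only in coordinate $i$, then a random choice between them has exactly the same effect as their midpoint, whose $i$th coordinate is $0$. So when $\PP$ contains an edge of the cube in every direction, we can make a constant fraction of each row vanish. This damps the high degree part of $f$, and it incurs no error.

Second, a pairwise independent column and the \emph{all-zero} column have the same multilinear moments of order one and two. We draw each column from a pairwise independent distribution with probability $1-\delta$, and spend the remaining probability $\delta$ on supplying midpoints. A hybrid argument replaces the columns of the first kind by zero, and only third order terms contribute to its error. Afterwards each entry is non-zero with probability at most $\delta$, so each answer has $L^2$ norm at most $\sqrt\delta$. This last bound does not involve the degree, which is why one value of $\delta$ is enough.

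\section{Organization}

Section~\ref{sec:prelim} collects the facts we need about multilinear polynomials, and Section~\ref{sec:test} defines the test. Section~\ref{sec:analysis} derives Theorem~\ref{thm:main} from three lemmas, which are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multilinear Polynomials}

We identify a function $p:\bits^n\to\mathbb R$ with its Fourier expansion $p(y)=\sum_{T\subseteq[n]}\hat p(T)\chi_T(y)$, where $\chi_T(y)=\prod_{j\in T}y_j$. This defines $p$ on all of $\mathbb R^n$. We call $p$ \emph{bounded} if $|p|\leq1$ on $\bits^n$. Expanding into monomials gives the following.

\begin{fact}\label{fact:basic}
Let $y\in[-1,1]^n$ have independent coordinates.
\begin{enumerate}
\item $\E[p(y)]=p(\E[y])$.
\item If $\E[y]=0$, then $\E[p(y)^2]=\sum_T\hat p(T)^2\prod_{j\in T}\E[y_j^2]$.
\end{enumerate}
In particular, a bounded $p$ satisfies $|p|\leq1$ on $[-1,1]^n$ and $\sum_T\hat p(T)^2\leq1$.
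\end{fact}

For $t\in[n]$ we write $p=A_tp+y_t\,D_tp$, where
\[
A_tp=\sum_{T\not\ni t}\hat p(T)\chi_T,\qquad D_tp=\sum_{T\ni t}\hat p(T)\chi_{T\setminus\{t\}} .
\]
These are half the sum and half the difference of the restrictions of $p$ to $y_t=1$ and $y_t=-1$. They do not depend on $y_t$, and they are bounded if $p$ is.

\begin{definition}
A random vector $y\in\trits^n$ is \emph{$\gamma$-erased} if its coordinates are independent, have mean zero, and are each equal to $0$ with probability at least $\gamma$.
\end{definition}

\subsection{Hypercontractivity}

We use only Bonami's fourth moment inequality \cite{Bon70}. We include its usual inductive proof (see \cite[Chapter 9]{OD14}).

\begin{lemma}\label{lem:bonami}
Let $N(p)=\sum_T3^{|T|}\hat p(T)^2$. If $y\in\trits^n$ has independent coordinates of mean zero, then $\E[p(y)^4]\leq N(p)^2$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise write $p=A+y_nB$ with $A=A_np$ and $B=D_np$, so that $N(p)=N(A)+3N(B)$. The odd moments of $y_n$ vanish and the even ones are at most $1$. By Cauchy--Schwarz and induction,
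\[
\E[p^4]\leq\E[A^4]+6\E[A^2B^2]+\E[B^4]\leq N(A)^2+6N(A)N(B)+N(B)^2\leq N(p)^2.\qedhere
\]
\end{proof}

\section{The Dictatorship Test}\label{sec:test}

\subsection{The Predicate}\label{sec:predicate}

Let $k=2^m-1$, and index the coordinates by the non-zero vectors $w\in\mathbb F_2^m$. The Hadamard code $H\subseteq\bits^k$ consists of the $k+1$ words $((-1)^{u\cdot w})_w$ with $u\in\mathbb F_2^m$. Its uniform distribution $\mu$ is balanced and pairwise independent:
\begin{equation}\label{eq:pairwise}
\E_{z\sim\mu}[z_i]=0\quad\text{and}\quad\E_{z\sim\mu}[z_iz_j]=0\qquad\text{for all }i\neq j .
\end{equation}

Call $\PP\subseteq\bits^k$ \emph{admissible} if $H\subseteq\PP$ and, for every $i\in[k]$, two points of $\PP$ differ in coordinate $i$ and nowhere else. The predicate of \cite{BKT17} consists of $H$ and the $k$ neighbours of the all-ones codeword. It is admissible and has $2k+1$ points, so it already suffices for their theorem. Two points can be saved as follows.

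\begin{observation}\label{obs:predicate}
For $m\geq2$ there is an admissible $\PP$ with $|\PP|\leq2k-1$.
\end{observation}

\begin{proof}
Let $c$ be the coordinatewise majority of three distinct codewords $h_1,h_2,h_3$. In each coordinate at most one of them differs from $c$. Hence we can partition $[k]$ into $I_1,I_2,I_3$ so that $I_r$ includes all coordinates where $h_r$ differs from $c$. For each $r$, walk from $c$ by flipping the coordinates of $I_r$ one at a time, beginning with those where $h_r$ differs from $c$. Together the three walks take one step in each direction. They visit at most $k+1$ points, including $h_1,h_2,h_3$. Adding these points to $H$ gives an admissible set of size at most $2(k+1)-3$.
\end{proof}

\subsection{The Distribution}

Fix an admissible $\PP$. For each $i$, choose two points of $\PP$ that differ only in coordinate $i$, and let $v_i\in\trits^k$ be their midpoint. Let $v=\frac1k\sum_iv_i$. To cancel this mean, we tilt $\mu$ and set
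\[
\mu'(z)=\mu(z)\Big(1-\frac{\langle v,z\rangle}{k}\Big).
\]
Since $|\langle v,z\rangle|\leq k$, equation \eqref{eq:pairwise} shows that $\mu'$ is a probability distribution on $H$ with mean $-v/k$. Let $\nu$ output a uniformly random $v_i$ with probability $\frac1{k+1}$, and a sample of $\mu'$ otherwise. Then $\nu$ has mean zero, and each coordinate is $0$ with probability $\frac1{k(k+1)}$.

For $0<\delta<1$, let $\gamma=\frac{\delta}{k(k+1)}$ and define
\begin{equation}\label{eq:dists}
\DD=(1-\delta)\,\mu+\delta\,\nu,\qquad\qquad \DD_0=(1-\delta)\,\mu_0+\delta\,\nu ,
\end{equation}
where $\mu_0$ is the point mass at the origin of $\mathbb R^k$. The test uses $\DD$, while $\DD_0$ appears only in the analysis. The following is immediate from the definitions.

\begin{observation}\label{obs:dist}
If the columns of a $k\times n$ matrix are drawn independently, each from $\DD$ or from $\DD_0$, then every row is $\gamma$-erased. If all columns are drawn from $\DD_0$, then every row is $(1-\delta)$-erased.
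\end{observation}

\subsection{The Test}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Test $\TT_{\PP,\delta}$}
\begin{enumerate}
\item Draw a $k\times n$ matrix $Y$ with independent columns from $\DD$.
\item Replace each $0$ in $Y$ by an independent uniform sign. Call the resulting rows $x_1,\dots,x_k$.
\item Draw independent uniform signs $s_1,\dots,s_k$, and query $f$ to obtain $a_i=s_if(s_ix_i)$.
\item Accept if and only if $(a_1,\dots,a_k)\in\PP$.
\end{enumerate}}}
\end{center}

The signs $s_i$ implement the standard device of folding \cite{BGS98}. They have no effect if $f(-x)=-f(x)$, as is assumed in \cite{BKT17}, and they let us do without that assumption.

\section{Analysis of the Dictatorship Test}\label{sec:analysis}

\paragraph{Notation:}
Let $g(x)=\frac12(f(x)-f(-x))=\sum_{|T|\text{ odd}}\hat f(T)\chi_T(x)$. Then $g$ is bounded, $\hat g(\emptyset)=0$, and $g$ is $(d,\tau)$-quasirandom whenever $f$ is. For $S\subseteq[k]$ and a matrix $Y$ with rows $y_1,\dots,y_k$, put
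\[
G_S(Y)=\prod_{i\in S}g(y_i).
\]
We write $Y\sim\DD^{\otimes n}$ when the columns of $Y$ are independent samples of $\DD$. Finally, let
\[
\eta=8d\,6^d\sqrt\tau+4\max_{\ell>d}\,\ell(1-\gamma)^{\ell-1}.
\]

\subsection{Completeness}

After step 2, each column is a codeword or one of the two points of $\PP$ whose midpoint is some $v_i$. So each column lies in $\PP$. If $f(x)=x_t$, then $(a_1,\dots,a_k)$ is the $t$th column, and the test accepts.

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If $f$ is $(d,\tau)$-quasirandom, then $\TT_{\PP,\delta}$ accepts $f$ with probability at most
\[
\frac{|\PP|}{2^k}+|\PP|\big(\sqrt\delta+k2^k\eta\big).
\]
\end{lemma}

We use three lemmas. In each, $S$ is a non-empty subset of $[k]$.

\begin{lemma}\label{lem:midpoint}
The answers of the test satisfy $\E\big[\prod_{i\in S}a_i\big]=\E_{Y\sim\DD^{\otimes n}}[G_S(Y)]$.
\end{lemma}

\begin{lemma}\label{lem:hybrid}
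If $f$ is $(d,\tau)$-quasirandom, then
$\big|\E_{Y\sim\DD^{\otimes n}}[G_S(Y)]-\E_{Y\sim\DD_0^{\otimes n}}[G_S(Y)]\big|\leq k2^k\eta$.
\end{lemma}

\begin{lemma}\label{lem:sparse}
$\big|\E_{Y\sim\DD_0^{\otimes n}}[G_S(Y)]\big|\leq\sqrt\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Expanding the indicator function of $\PP$ gives
\[
\Pr[\text{accept}]=\frac{|\PP|}{2^k}+\sum_{S\neq\emptyset}\hat\PP(S)\E\Big[\prod_{i\in S}a_i\Big].
\]
There are fewer than $2^k$ terms, and $|\hat\PP(S)|\leq|\PP|/2^k$. By the three lemmas, each expectation is at most $\sqrt\delta+k2^k\eta$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\PP$ from Observation~\ref{obs:predicate} and set $\delta=(\epsilon/4k)^2$, so that $|\PP|\sqrt\delta\leq\epsilon/2$. This fixes $\gamma>0$. Choose $d$ large and then $\tau$ small, so that $|\PP|k2^k\eta\leq\epsilon/2$. It suffices to take $d=O\big(\gamma^{-1}(k+\log\frac1\gamma)\big)$ and $\tau=2^{-O(d)}$. Now apply Lemma~\ref{lem:sound}.
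\end{proof}

\section{Proofs of Lemmas \ref{lem:midpoint}, \ref{lem:hybrid} \& \ref{lem:sparse}}\label{sec:proofs}

\subsection{Moving to midpoints}

\begin{proof}[Proof of Lemma~\ref{lem:midpoint}]
Condition on $Y$. The answers $a_i$ are then independent, and $x_i$ has independent coordinates and mean $y_i$. Averaging first over $s_i$ and then using Fact~\ref{fact:basic}(1), we get $\E[a_i\mid Y]=\E[g(x_i)\mid Y]=g(y_i)$. Hence $\E[\prod_{i\in S}a_i\mid Y]=G_S(Y)$.
\end{proof}

\subsection{Replacing the Hadamard columns by zero}

The error of the hybrid argument is controlled by third moments of the derivatives of $g$, which we bound first.

\begin{lemma}\label{lem:third}
Let $g$ be bounded and $(d,\tau)$-quasirandom, and let $y^{(1)},\dots,y^{(n)}$ be $\gamma$-erased vectors. Then
\[
\sum_{t=1}^n\E\big[|D_tg(y^{(t)})|^3\big]\leq\eta .
\]
\end{lemma}

\begin{proof}
Fix $t$ and write $D_tg(y^{(t)})=L+R$, where $L$ collects the terms $\hat g(T)\chi_{T\setminus\{t\}}(y^{(t)})$ with $t\in T$ and $|T|\leq d$. We have
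\[
|L+R|^3\leq8|L|^3+4R^2 .
\]
Indeed, if $|R|\leq|L|$, the left side is at most $8|L|^3$. Otherwise, since $|L+R|\leq1$, it is at most $(L+R)^2\leq4R^2$. By Jensen's inequality and Lemma~\ref{lem:bonami},
\[
\E[|L|^3]\leq\E[L^4]^{3/4}\leq\big(3^d\,\Inf_t^{\leq d}[g]\big)^{3/2}\leq6^d\sqrt\tau\;\Inf_t^{\leq d}[g].
\]
By Fact~\ref{fact:basic}(2),
\[
\E[R^2]\leq\sum_{T\ni t,\ |T|>d}(1-\gamma)^{|T|-1}\hat g(T)^2 .
\]
When we sum these two bounds over $t$, each set $T$ is counted $|T|$ times. Since $\sum_T\hat g(T)^2\leq1$, the first sums to at most $d\,6^d\sqrt\tau$ and the second to at most $\max_{\ell>d}\ell(1-\gamma)^{\ell-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
For $0\leq t\leq n$, let $Y^{(t)}$ have independent columns, the first $t$ from $\DD_0$ and the others from $\DD$. Denote its rows by $y_i^{(t)}$. We bound $\Delta_t=\E[G_S(Y^{(t-1)})]-\E[G_S(Y^{(t)})]$ for each $t\in[n]$.

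Couple the two matrices so that they agree outside column $t$. Put $A_i=A_tg(y_i^{(t)})$ and $B_i=D_tg(y_i^{(t)})$. These lie in $[-1,1]$ and depend only on the common columns. If column $t$ equals $z$, then
\[
G_S=\prod_{i\in S}(A_i+z_iB_i)=\sum_{U\subseteq S}\chi_U(z)\prod_{i\in U}B_i\prod_{i\in S\setminus U}A_i .
\]
Column $t$ is independent of the others, and $\DD-\DD_0=(1-\delta)(\mu-\mu_0)$ by \eqref{eq:dists}. Therefore
\[
\Delta_t=(1-\delta)\sum_{\emptyset\neq U\subseteq S}\ \E_{z\sim\mu}[\chi_U(z)]\cdot\E\Big[\prod_{i\in U}B_i\prod_{i\in S\setminus U}A_i\Big].
\]
The terms with $|U|\leq2$ vanish by \eqref{eq:pairwise}. If $|U|\geq3$, the product inside the last expectation has absolute value at most $\max_i|B_i|^3\leq\sum_i|B_i|^3$. Thus
\[
|\Delta_t|\leq2^k\sum_{i=1}^k\E\big[|D_tg(y_i^{(t)})|^3\big].
\]
Each $y_i^{(t)}$ is $\gamma$-erased by Observation~\ref{obs:dist}. Applying Lemma~\ref{lem:third} for each $i$ gives $\sum_t|\Delta_t|\leq k2^k\eta$.
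\end{proof}

\subsection{Evaluating on sparse rows}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Pick $i\in S$. Since $g$ is bounded, $|G_S(Y)|\leq|g(y_i)|$. The row $y_i$ is $(1-\delta)$-erased and $\hat g(\emptyset)=0$, so Fact~\ref{fact:basic}(2) gives
\[
\E[|g(y_i)|]^2\leq\E[g(y_i)^2]\leq\sum_{T\neq\emptyset}\delta^{|T|}\hat g(T)^2\leq\delta.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:many}
In the setting of \cite{ST09,TY15}, query $i$ goes to its own function $f_i$, and the hypothesis is that the cross influences are small: for each $t$, at most one $i$ has $\Inf_t^{\leq d}[f_i]>\tau$. Let $g_i$ be the odd part of $f_i$. Only the estimate for $|U|\geq3$ in Lemma~\ref{lem:hybrid} changes. Choose distinct $i,j,l\in U$ with $\Inf_t^{\leq d}[g_i]\leq\tau$. For any $\theta>0$, the AM--GM inequality gives
\[
|B_iB_jB_l|\leq\theta^{-2}|B_i|^3+\theta(B_j^2+B_l^2).
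\]
For each $i$, the proof of Lemma~\ref{lem:third} bounds by $\eta$ the sum of $\E[|B_i|^3]$ over those $t$ with $\Inf_t^{\leq d}[g_i]\leq\tau$. For each $j$, Fact~\ref{fact:basic}(2) bounds the sum of $\E[B_j^2]$ over all $t$ by $\max_{\ell\geq1}\ell(1-\gamma)^{\ell-1}\leq1/\gamma$. So Lemma~\ref{lem:hybrid} holds with $\eta$ replaced by $\theta^{-2}\eta+\theta/\gamma$. With $\theta=\eta^{1/3}$ this tends to $0$ with $\eta$, and we obtain the same soundness.
\end{remark}

\end{document}
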